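\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sc}{\mathrm{Sc}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\II}{\mathrm{I\!I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\ind}{Ind}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diver}{div}
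\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Spin}{Spin}

\begin{document}
\title{Callias potentials and Schoen's conjecture for aspherical manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Schoen's conjecture concerns $L^\infty$-metrics with nonnegative scalar curvature outside a submanifold of codimension at least three. It predicts that such a metric is smooth and Ricci-flat if the underlying closed manifold carries no metric of positive scalar curvature. This fails in general, and was recently proved for tori by Wang, Wang and Xie. We prove it for all closed aspherical manifolds, by combining a recent theorem on Urysohn width with a Callias potential that becomes very large in a band around the singular set. The same potential shows that the Dirac operator of such a metric is essentially self-adjoint. This yields an index theorem whose error term is supported on the singular set.
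\end{abstract}

\tableofcontents

\section{Introduction}

The following conjecture of Schoen was recorded by Li and Mantoulidis \cite[Conjecture 1.5]{LM}.

\begin{conjecture}[Schoen]\label{conj}
Let $M$ be a closed manifold without smooth metrics of positive scalar curvature, and let $S\subset M$ be a closed submanifold of codimension at least three. Let $g$ be an $L^\infty$-metric on $M$ that is smooth on $M\setminus S$ and satisfies $\Sc_g\ge0$ there. Then $g$ extends to a smooth Ricci-flat metric.
\end{conjecture}

An \emph{$L^\infty$-metric} is a measurable metric that lies between two positive multiples of a smooth one. The extension has to be understood up to a change of coordinates along $S$, which may even change the smooth structure; see \cite[Section 1]{CFZ}.

Li and Mantoulidis proved the conjecture in dimension three, and Kazaras \cite{Kazaras} treated enlargeable four-manifolds. Cecchini, Frenck and Zeidler \cite{CFZ} found counterexamples in all dimensions $n\geq8$. So the problem is to decide which obstructions to positive scalar curvature survive the singularities. For finite $S$ there is an index obstruction in \cite{CFZ}. Manifolds that dominate a torus were studied, under restrictions on $S$, by Wang and Xie \cite{WX} and by Dai, Wang, Wang and Wei \cite{DWWW}. The case of the torus itself has now been settled.

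\begin{theorem}[Wang--Wang--Xie, 2026 \cite{WWX}]\label{thm torus}
An $L^\infty$-metric on a torus that is smooth with nonnegative scalar curvature outside an embedded submanifold of codimension at least three extends to a smooth flat metric.
\end{theorem}

The proof of Theorem \ref{thm torus} uses weighted scalar curvature and the relative index theorem. Bi and Zhu \cite{BZ} obtained obstructions for enlargeable singular spaces by minimal hypersurface methods. For smooth metrics, the corresponding statement is now available for every closed aspherical manifold \cite{OAI1}; this was the Gromov--Lawson conjecture. In this paper we extend Theorem \ref{thm torus} to that generality.

The difficulty is that $S$ may carry the whole fundamental group of $M$. It is therefore not enough to push $S$ to infinity and apply an obstruction for complete metrics on $M\setminus S$. One has to show that the contribution of the singularity stays \emph{local}.

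Our starting point is the way in which Hochs and Wang \cite{HW} localize the partitioned manifold index to a band. They place the band in an auxiliary complete manifold, and use operators $D\pm i\psi$ whose potential reaches a constant $A$ before the band ends. The constant is chosen after the auxiliary manifold. When it is large, the geometry beyond the band drops out of the estimates \cite[Sections 5.2 and 6.1]{HW}. Potentials of this kind go back to the band-width estimates of Cecchini \cite{Cecchini} and Zeidler \cite{Zeidler}, and are parallel to Gromov's $\mu$-bubbles \cite{Gromov}.

We apply this idea to a band that surrounds $S$. The auxiliary manifold is $M$, with an arbitrary smoothing of $g$. This band is very short, so the potential has to grow much faster than in \cite{HW}. We let it grow like the power $G^{n/(n-1)}$ of a Green potential $G$ of $S$, and pay for this growth with the equation satisfied by $G$.

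On a $\Spin$ manifold, this shows that the Dirac operator $D_g$ on $M\setminus S$ is essentially self-adjoint as soon as $\Sc_g$ is bounded below. Its $K$-homology class differs from the fundamental class by a term that lives on $S$:
\begin{equation}\label{eq intro}
[M]_K-[D_g]\in (i_S)_*K_n(S)\subset K_n(M).
\end{equation}
This is Theorem \ref{thm index}. It extends the index obstruction of \cite{CFZ} to singular sets of positive dimension.

Without a $\Spin$ structure, we insert the same potential into a prescribed mean curvature equation. The outcome is Theorem \ref{thm complete}: a complete manifold with $\Sc\geq1$ that maps to $M$, with arbitrarily small differential near infinity. These two theorems lead to our main result, which is restated as Theorem \ref{thm main}.

\begin{theorem}[Schoen's conjecture for aspherical manifolds]\label{thm intro}
Let $M$ be a closed connected manifold of dimension $n\geq3$. Suppose that one of the following holds:
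\begin{enumerate}
\item $M$ is aspherical, or $M$ is oriented and has a map of nonzero degree to a closed oriented aspherical manifold;
\item $M$ is $\Spin$ and rationally essential, and $\pi_1(M)$ satisfies the rational strong Novikov conjecture.
\end{enumerate}
Let $S\subset M$ be a closed set of upper Minkowski dimension less than $n-3+\frac1n$. Let $g$ be an $L^\infty$-metric that is smooth with $\Sc_g\geq0$ on $M\setminus S$. Then $g$ extends to a smooth flat metric, after a bi-Lipschitz change of coordinates that is smooth outside $S$.
\end{theorem}

Case 1 contains the Gromov--Lawson conjecture, of which we do not give a new proof. In that case we use the width theorem for smooth complete manifolds from the recent preprint \cite{OAI2}, stated as Theorem \ref{thm width} below. Case 2 and Theorems \ref{thm index} and \ref{thm complete} do not depend on it. We do not claim that the bound $n-3+\frac1n$ is optimal.

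\section{A rigidity theorem for singular metrics}

\subsection{Thin singular sets}\label{sec thin}

Throughout, $M$ is a closed connected smooth manifold of dimension $n\geq3$, and
\[
\beta=\frac n{n-1},\qquad \theta=\frac1\beta=1-\frac1n .
\]
Our Laplacian is $\Delta=\diver\nabla$. The letters $C$ and $c$ denote positive constants that may change from line to line.

\begin{definition}\label{def thin}
A closed set $S\subset M$ is \emph{thin} if there are $C$ and $\mu<n-3+\frac1n$ such that, for all $r\in(0,1]$, the set $S$ is covered by at most $Cr^{-\mu}$ balls of radius $r$ with centres in $S$. Here balls refer to any smooth metric on $M$.

A \emph{singular metric} on $(M,S)$ is a smooth Riemannian metric $g$ on $X=M\setminus S$ such that $g_0\le g\le Cg_0$ for some smooth metric $g_0$ on $M$.
\end{definition}

Closed submanifolds and subcomplexes of codimension at least three are thin. We fix a thin set $S$. Adding a point if necessary, we assume that it is nonempty. Let $d_S$ be the $g_0$-distance to $S$. Then
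\begin{equation}\label{eq volume}
\vol\{d_S<r\}\le Cr^{3-1/n}.
\end{equation}
So the functions $\chi_r=\min\{1,(d_S/r-1)_+\}$, which have compact support in $X$, satisfy
\begin{equation}\label{eq capacity}
\lim_{r\to0}\int_X|\nabla\chi_r|^2=0.
\end{equation}
Truncating and multiplying by $\chi_r$, we see that functions with compact support in $X$ are dense in $H^1(M)$. The same holds within the cone of nonnegative functions.

The Laplacian of a singular metric is a uniformly elliptic operator in divergence form on all of $M$. So the De Giorgi--Nash--Moser theory applies to it \cite[Chapter 8]{GT}. We also use two standard bounds for the Green function $\mathcal G_p$ of $1-\Delta_g$ with pole $p$. They hold uniformly in $p\in M$ (see \cite{LSW,SC}):
\begin{equation}\label{eq green}
\mathcal G_p(x)\geq c\,\dist_{g_0}(x,p)^{2-n},\qquad \|\mathcal G_p\|_{W^{1,1}(M)}\le C.
\end{equation}

Let $d_g$ be the length metric of $(X,g)$. The set $S$ has zero $(n-1)$-dimensional Hausdorff measure, so in a chart almost every line in a given direction misses it. Hence $X$ is connected, and $d_g$ is bi-Lipschitz equivalent to $\dist_{g_0}$. It therefore extends to a metric on $M$.

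\subsection{The main result}

Write $\Gamma=\pi_1(M)$, and let $\iota\colon M\to B\Gamma$ be the classifying map. An oriented $M$ is \emph{rationally essential} if $\iota_*[M]\ne0$ in $H_n(B\Gamma;\Q)$. By the \emph{rational strong Novikov conjecture} we mean injectivity of the assembly map
\[
K_*(B\Gamma)\otimes\Q\to K_*(C^*\Gamma)\otimes\Q,
\]
where $C^*\Gamma$ is the maximal group $C^*$-algebra. We denote the composition $K_n(M)\to K_n(B\Gamma)\to K_n(C^*\Gamma)$ by $\ind_\Gamma$.

\begin{theorem}\label{thm main}
Suppose that one of the following holds:
\begin{enumerate}
\item $M$ is aspherical, or $M$ is oriented and has a map of nonzero degree to a closed oriented aspherical manifold;
\item $M$ is $\Spin$ and rationally essential, and $\Gamma$ satisfies the rational strong Novikov conjecture.
\end{enumerate}
Let $S$ be thin, and let $g$ be a singular metric on $(M,S)$ with $\Sc_g\geq0$. Then $(M,d_g)$ is isometric to a closed flat Riemannian manifold. The isometry is smooth on $X$, and pulls the flat metric back to $g$.
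\end{theorem}

\begin{example}
Let $N$ be a closed oriented aspherical manifold whose fundamental group is not virtually abelian. Let $N'$ be any closed oriented manifold of the same dimension. Then $N\#N'$ has no $L^\infty$-metric with nonnegative scalar curvature outside a subcomplex of codimension three. No enlargeability, $\Spin$ or Novikov hypothesis is needed, and the subcomplex may be the entire $(n-3)$-skeleton of a triangulation.
\end{example}

The proof of Theorem \ref{thm main} is in Section \ref{sec proof}. It rests on Theorems \ref{thm index} and \ref{thm complete}, which both follow from the construction in the next section.

\section{A potential that shields the singular set}

Let $g$ be a singular metric on $(M,S)$. No curvature condition is needed in this section.

\subsection{A Green potential}

Green functions with poles on the singular set are also used in \cite{LM,Kazaras,CFZ}, as conformal factors. We need the following version.

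\begin{lemma}\label{lem G}
There is a function $G\in W^{1,1}(M)$ that is smooth on $X$ and satisfies $\Delta_gG=G$ and $G\geq d_S^{-\theta}$ there.
\end{lemma}

\begin{proof}
For $j\geq0$, let $S_j\subset S$ be the set of centres of a cover as in Definition \ref{def thin}, with $r=2^{-j}$. Set
\[
G=\sum_{j\geq0}2^{-j(n-2-\theta)}\sum_{p\in S_j}\mathcal G_p .
\]
We have $n-2-\theta=n-3+\frac1n>\mu$. So the series converges in $W^{1,1}(M)$, by \eqref{eq green}. Its sum solves $\Delta_gG=G$ on $X$ in the sense of distributions, and hence is smooth there.

If $2^{-j}\le d_S(x)<2^{1-j}$, then some $p\in S_j$ lies within distance $3\cdot2^{-j}$ of $x$. So $G(x)\geq c2^{j\theta}\geq c\,d_S(x)^{-\theta}$. Moreover, $G$ has a positive lower bound on $X$. Now multiply $G$ by a large constant.
\end{proof}

We fix such a function $G$. The Lipschitz functions $\eta_t=\min\{1,(2-G/t)_+\}$ have compact support in $X$. They equal $1$ on any given compact subset of $X$ when $t$ is large, and
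\begin{equation}\label{eq perimeter}
\int_XG\,|\nabla\eta_t|\le2\int_{\{G>t\}}|\nabla G|\longrightarrow0\qquad\text{as }t\to\infty .
\end{equation}

\subsection{Construction of the potential}

The next proposition takes the place of \cite[Lemma 6.2]{HW}. Note that $A$ is chosen after the smooth metric $g'$.

\begin{proposition}\label{prop potential}
Let $K\subset X$ be compact, and let $\delta,\varepsilon>0$. Then there are an open set $U$ with $K\subset U\Subset X$, a smooth metric $g'\geq g_0$ on $M$, and a smooth function $G'>0$ on $M$, such that $g'=g$ and $G'=G$ near $\overline U$ and the following holds. For every sufficiently large $A$, there is a smooth function $\psi\colon M\to(0,A]$ such that
\begin{enumerate}
\item $\psi+|\nabla\psi|\le\varepsilon$ on $K$;
\item $\psi=A$ on $M\setminus U$;
\item with respect to $g'$, and with $V=\nabla\log G'$, we have on all of $M$
\begin{equation}\label{eq riccati}
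|\nabla\psi-\beta\psi V|\le\delta\psi^2 .
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\delta'=\delta/32$. Smoothing the locally Lipschitz function $-\frac{\delta'}2\log d_S$ gives a smooth function $\rho$ on $X$ that tends to $\infty$ at $S$ and satisfies
\[
|\nabla\rho|\le\delta'/d_S\le\delta'G^\beta .
\]
For $T>0$, let $U=\{\rho<T\}$ and define $\Psi=G^\beta/(T-\rho)$ on $U$. Then
\begin{equation}\label{eq Psi}
|\nabla\Psi-\beta\Psi\nabla\log G|=\frac{G^\beta|\nabla\rho|}{(T-\rho)^2}\le\delta'\Psi^2 .
\end{equation}
Fix $T$ so large that $K\subset U$ and $\Psi+|\nabla\Psi|\le\varepsilon$ on $K$. Choose $\chi\in C_c^\infty(X,[0,1])$ equal to $1$ near $\overline U$, and put
\[
g'=\chi g+(1-\chi)g_0,\qquad G'=\chi G+1-\chi .
\]

Let $\zeta\colon[0,\infty)\to[0,1]$ be smooth, with $0\le\zeta'\le1$, with $\zeta(t)=t$ for $t\le\frac12$, and with $\zeta(t)=1$ for $t\geq2$. For $A\geq2\varepsilon$, define $\psi=A\zeta(\Psi/A)$ on $U$, and $\psi=A$ elsewhere. This function is smooth, because $\Psi\to\infty$ at $\partial U$. The first two properties are clear.

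At points where $\Psi\le A/2$, the inequality \eqref{eq riccati} follows from \eqref{eq Psi}. At all other points we have $A/2\le\psi\le A$, and $\nabla\psi=0$ unless $\Psi\le2A$. So there
\[
|\nabla\psi-\beta\psi V|\le3\beta A\max_M|V|+4\delta'A^2 .
\]
For large $A$, the right hand side is at most $\delta A^2/4\le\delta\psi^2$.
\end{proof}

In both applications, curvature enters through the smooth function
\begin{equation}\label{eq R}
\cR=\Sc_{g'}-2\frac{\Delta_{g'}G'}{G'} .
\end{equation}
On $U$ it equals $\Sc_g-2$. Outside $U$ we know nothing about it, except that it does not depend on $A$.

\section{An index theorem for singular metrics}

\subsection{Statement of the result}

In this section $M$ is $\Spin$, with fundamental class $[M]_K\in K_n(M)$. Let $D_g$ be the Dirac operator of $(X,g)$, defined on smooth spinors with compact support in $X$. Let $\mathcal H^1$ be the space of spinors $\phi$ on $X$ for which $\phi$ and $\nabla\phi$ are square integrable. We write $i_S\colon S\to M$ for the inclusion.

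\begin{theorem}[Index theorem for singular metrics]\label{thm index}
Let $S$ be thin, and let $g$ be a singular metric on $(M,S)$ whose scalar curvature is bounded below.
\begin{itemize}
\item[(a)] The operator $D_g$ is essentially self-adjoint. Its closure has domain $\mathcal H^1$ and compact resolvent, and defines a class $[D_g]\in K_n(M)$.
\item[(b)] We have $[M]_K-[D_g]\in(i_S)_*K_n(S)$.
\item[(c)] If $\inf\Sc_g>0$, then $\ind_\Gamma[D_g]=0$. Hence the Rosenberg index $\ind_\Gamma[M]_K$ lies in the image of $K_n(S)$.
\end{itemize}
\end{theorem}

\begin{remark}
For finite $S$, part (c) is the complex form of the obstruction in \cite[Theorem C]{CFZ}. The error term in (b) can be nonzero; see Subsection \ref{sec necessity}.
\end{remark}

\subsection{An estimate for Callias operators}

\begin{lemma}\label{lem callias}
There are $\delta>0$, depending only on $n$, and $C_0$, depending only on $n$ and $\inf\Sc_g$, with the following property. Let $g'$ and $\psi$ be as in Proposition \ref{prop potential} for this $\delta$, and let $D$ be the Dirac operator of $(M,g')$. If $A$ is large enough, then every smooth spinor $\phi$ on $(M,g')$ satisfies
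\[
\|\nabla\phi\|\le C_0\bigl(\|(D\pm i\psi)\phi\|+\|\phi\|\bigr).
\]
\end{lemma}

\begin{proof}
Write $B=D\pm i\psi$, and denote Clifford multiplication by a dot. The real one-form $J(\xi)=\pm\langle i\xi\cdot\phi,\phi\rangle$ satisfies $|J|\le|\phi|^2$. The twistor operator $\cP_\xi\phi=\nabla_\xi\phi+\frac1n\xi\cdot D\phi$ satisfies
\begin{equation}\label{eq twistor}
|\nabla\phi|^2=|\cP\phi|^2+\tfrac1n|D\phi|^2 .
\end{equation}
By \eqref{eq twistor} and the Lichnerowicz formula, $\|D\phi\|^2=\beta\int_M(|\cP\phi|^2+\frac14\Sc_{g'}|\phi|^2)$. Therefore
\begin{equation}\label{eq B2}
\|B\phi\|^2=\int_M\Bigl(\beta|\cP\phi|^2+\frac\beta4\Sc_{g'}|\phi|^2+\psi^2|\phi|^2+J(\nabla\psi)\Bigr).
\end{equation}
Next, we have $\diver V=\Delta G'/G'-|V|^2$ and
\[
\nabla_V\phi=\cP_V\phi-\tfrac1nV\cdot B\phi\pm\tfrac in\psi V\cdot\phi .
\]
So integrating $-\diver(|\phi|^2V)$ gives
\[
0=\int_M\Bigl(\Bigl(|V|^2-\frac{\Delta G'}{G'}\Bigr)|\phi|^2-2\Real\langle\cP_V\phi,\phi\rangle+\frac2n\Real\langle V\cdot B\phi,\phi\rangle-\frac2n\psi J(V)\Bigr).
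\]

Add $\beta/2$ times this identity to \eqref{eq B2}. By \eqref{eq riccati}, we have $J(\nabla\psi)\geq\beta\psi J(V)-\delta\psi^2|\phi|^2$. The total coefficient of $\psi J(V)$ is then $\beta-\beta/n=1$. With $p=|\cP\phi|$, $x=|V||\phi|$ and $y=\psi|\phi|$, we obtain
\[
\|B\phi\|^2\geq\int_M\Bigl(q(p,x,y)-\delta y^2-\frac\beta nx|B\phi|+\frac\beta4\cR|\phi|^2\Bigr),
\]
where
\begin{align*}
q(p,x,y)&=\beta p^2-\beta px+\frac\beta2x^2-xy+y^2\\
&=\beta\Bigl(p-\frac x2\Bigr)^2+\Bigl(y-\frac x2\Bigr)^2+\frac{\beta-1}4x^2 .
\end{align*}
This form is positive definite, since $\beta>1$. Choose $\delta$ such that $q\geq3\delta(p^2+x^2+y^2)$. By Young's inequality, there is $C=C(n)$ with
\[
C\|B\phi\|^2\geq\int_M\Bigl(\delta p^2+\delta y^2+\Bigl(\delta\psi^2+\frac\beta4\cR\Bigr)|\phi|^2\Bigr).
\]
On $U$ we have $\cR\geq\inf\Sc_g-2$. Outside $U$ we have $\psi=A$, so $\delta\psi^2+\frac\beta4\cR\geq0$ there if $A$ is large. This bounds $\|\cP\phi\|$ and $\|\psi\phi\|$ in the required way. The lemma now follows from \eqref{eq twistor} and $\|D\phi\|\le\|B\phi\|+\|\psi\phi\|$.
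\end{proof}

\subsection{Proof of the index theorem}

\begin{proof}[Proof of Theorem \ref{thm index}]
(a) If $\phi\in\mathcal H^1$, then the bounded spinors $\min\{1,k/|\phi|\}\phi$ converge to $\phi$ in $\mathcal H^1$ as $k\to\infty$. If $\phi$ is bounded, then $\chi_r\phi\to\phi$ by \eqref{eq capacity}. So smooth spinors with compact support in $X$ are dense in $\mathcal H^1$. On such spinors, the Lichnerowicz formula and the lower bound on $\Sc_g$ show that the graph norm of $D_g$ is equivalent to the norm of $\mathcal H^1$. Hence the closure $\overline D_g$ has domain $\mathcal H^1$.

Let $f$ be a smooth spinor with compact support in $X$. Take compact sets $K_j$ that contain this support and whose interiors exhaust $X$. Apply Proposition \ref{prop potential} to $K_j$ and $\varepsilon=1/j$, with $\delta$ and $A$ as in Lemma \ref{lem callias}. This gives metrics $g_j'$, Dirac operators $D_j$ and potentials $\psi_j$ on $M$.

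The elliptic operators $D_j\pm i(\psi_j+1)$ are adjoint to each other. Both are bounded below by $1$, as one sees by taking the imaginary part of the associated quadratic form. So there are smooth spinors $\phi_j$ with
\[
(D_j\pm i\psi_j\pm i)\phi_j=f,\qquad\|\phi_j\|\le\|f\| .
\]
Lemma \ref{lem callias} gives $\|\nabla\phi_j\|\le3C_0\|f\|$. On $K_j$ we have $g_j'=g$ and $\psi_j\le1/j$. So a subsequence converges weakly in $H^1_{\mathrm{loc}}(X)$ to a spinor $\phi\in\mathcal H^1$ with $(\overline D_g\pm i)\phi=f$. Thus both operators $\overline D_g\pm i$ have dense range, and $\overline D_g$ is self-adjoint.

For $\phi\in\mathcal H^1$, Kato's inequality and the density above give $|\phi|\in H^1(M)$. By the inequalities of H\"older and Sobolev,
\[
\int_{\{d_S<r\}}|\phi|^2\le C\vol\{d_S<r\}^{2/n}\,\|\phi\|_{\mathcal H^1}^2 .
\]
Together with Rellich's lemma on compact subsets of $X$, this shows that $\mathcal H^1\to L^2$ is compact. Smooth functions on $M$ preserve $\mathcal H^1$ and have bounded commutators with $\overline D_g$. So $\overline D_g$ defines an unbounded Fredholm module over $C(M)$, graded if $n$ is even, and hence a class in $K_n(M)$ \cite{BJ}.

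(b) A symmetric elliptic first order operator on an open manifold has a $K$-homology class, which is compatible with restriction to open subsets. If the operator is essentially self-adjoint, then its bounded transform represents this class. For the Dirac operator of a $\Spin$ manifold, the class is the fundamental class, and does not depend on the metric. For these facts, see \cite[Sections 10.8 and 11.2]{HR}. It follows that $[D_g]$ and $[M]_K$ have the same image in $K_n(X)=KK_n(C_0(X),\mathbb C)$. Now use exactness of
\[
K_n(S)\to K_n(M)\to K_n(X).
\]

(c) Let $\mathcal L\to M$ be the flat Mishchenko bundle, with fibre $C^*\Gamma$. Write it as the image of a smooth projection $e\colon M\to M_k(C^*\Gamma)$. The operator $\overline D_g\otimes1$ on $L^2\otimes(C^*\Gamma)^k$ is self-adjoint and regular, has compact resolvent, and has a bounded commutator with $e$. So $e(\overline D_g\otimes1)e$ is self-adjoint and regular on the image of $e$. Its index is the Kasparov product of $[\mathcal L]$ and $[D_g]$, which is $\ind_\Gamma[D_g]$. Smooth sections with compact support in $X$ form a core for it.

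The Dirac operator $D_{\mathcal L}$ twisted by the flat connection differs from this operator by a bounded self-adjoint endomorphism, because $g\geq g_0$. So it has the same core and the same index. On the core, the Lichnerowicz formula gives
\[
\langle D_{\mathcal L}\phi,D_{\mathcal L}\phi\rangle\geq\tfrac14\inf\Sc_g\,\langle\phi,\phi\rangle .
\]
Hence $D_{\mathcal L}$ is invertible, and its index is zero.
\end{proof}

\section{Complete metrics from singular ones}

\subsection{Statement of the result}

We now drop the $\Spin$ assumption. Write $\T=\R/\Z$.

\begin{theorem}\label{thm complete}
Let $S$ be thin. Let $g\geq g_0$ be a singular metric on $(M,S)$ such that $\Sc_g\geq5$, and $\Sc_g(x)\to\infty$ as $x\to S$. Let $K\subset X$ be compact, and let $L\geq1$. Then there are an open set $\Omega\subset M$ containing $K$ and a smooth complete metric on $\Omega\times\T^3$ such that
\begin{enumerate}
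\item its scalar curvature is at least $1$;
\item the projection $\pr\colon\Omega\times\T^3\to(M,g_0)$ satisfies $|d\pr|\le1$ everywhere, and $|d\pr|\le1/L$ outside a compact set.
\end{enumerate}
\end{theorem}

The second property is the geometric counterpart of \eqref{eq intro}. Near infinity, sets of bounded diameter have very small images in $M$.

The proof uses a graph of prescribed mean curvature, regularized as in Schoen and Yau's treatment of Jang's equation \cite{SY}. Such graphs are smooth in all dimensions. We then warp with a circle, as in \cite{GL}.

\subsection{Graphs of prescribed mean curvature}

Let $Y$ be a closed Riemannian manifold, and let $\psi\geq0$ be a smooth function on $Y$. For $\tau,\sigma\in[0,1]$, consider the equation
\begin{equation}\label{eq graph}
-\diver\frac{\nabla v}{\sqrt{1+|\nabla v|^2}}=\psi-\tau\tanh v-\sigma v .
\end{equation}
Let $\Sigma\subset Y\times\R$ be the graph of a solution. Let $\nu$ be its upward unit normal, $\II=\nabla\nu$ its second fundamental form, and
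\[
\Theta=\langle\nu,\partial_t\rangle=(1+|\nabla v|^2)^{-1/2}.
\]
The equation says that $H=\operatorname{tr}\II$ is the restriction to $\Sigma$ of $h(y,t)=\psi(y)-\tau\tanh t-\sigma t$. Since $\partial_t$ is a Killing field, with tangential part $\partial_t^\top=\partial_t-\Theta\nu$, the Jacobi equation reads
\[
\Delta_\Sigma\Theta+\bigl(|\II|^2+\Ric(\nu,\nu)\bigr)\Theta=\partial_t^\top h=(1-\Theta^2)\,\partial_th-\Theta\,\nu(\psi).
\]
In particular,
\begin{equation}\label{eq jacobi}
\Delta_\Sigma\Theta+\bigl(|\II|^2+\Ric(\nu,\nu)+\nu(\psi)\bigr)\Theta\le-\sigma(1-\Theta^2).
\end{equation}

\begin{lemma}\label{lem exist}
For $\sigma>0$, equation \eqref{eq graph} has a unique smooth solution $v_\sigma$ on $Y$, and $v_\sigma\geq0$.
\end{lemma}

\begin{proof}
The maximum principle gives uniqueness, and the bounds $0\le v\le\max\psi/\sigma$. At a minimum of $\Theta$, the inequality \eqref{eq jacobi} gives
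\[
\sigma(1-\Theta^2)\le\Theta\max_Y(|\Ric|+|\nabla\psi|).
\]
This bounds $|\nabla v|$. Higher derivatives are then bounded by \cite[Chapters 6 and 13]{GT}. All of these bounds are uniform when $\psi$ is replaced by $s\psi$, with $s\in[0,1]$. The linearized operator is in divergence form with zeroth order coefficient at least $\sigma$, so it is invertible. Hence the continuity method applies, starting from $v=0$ at $s=0$.
\end{proof}

The next estimate follows Korevaar's method \cite{Korevaar}. It is important that it requires an upper bound for $v_\sigma$ at one point only.

\begin{lemma}\label{lem gradient}
Let $y_0\in Y$, let $r$ be less than the injectivity radius at $y_0$, and let $b\geq1$. If $v_\sigma(y_0)\le b$, then $|\nabla v_\sigma(y_0)|\le C$. Here $C$ depends only on $\dim Y$, $b$, $r$, and bounds on $B_r(y_0)$ for $\Ric$, $\nabla^2\dist(y_0,\cdot)^2$, $\psi$ and $\nabla\psi$. It does not depend on $\sigma$.
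\end{lemma}

\begin{proof}
Let $\varphi(y,t)=1-r^{-2}\dist(y_0,y)^2-t/(2b)$. Since $v_\sigma\geq0$, the compact set $\Sigma_+=\Sigma\cap\{\varphi\geq0\}$ lies in $\overline B_r(y_0)\times[0,2b]$. So on $\Sigma_+$ we have $\varphi\le1$ and $|H|\le\psi+1+2b$. By this and \eqref{eq jacobi}, there is a constant $C_1$, with the stated dependence, such that on $\Sigma_+$
\[
\Delta_\Sigma\Theta\le C_1\Theta,\qquad\Delta_\Sigma\varphi\geq-C_1,\qquad|\nabla^\Sigma\varphi|\geq|\partial_t^\top\varphi|\geq\frac1{2b}-C_1\Theta .
\]
Choose $k>0$ with $k^2/(16b^2)-kC_1>C_1$, and put $w=e^{k\varphi}-1$.

At the point over $y_0$ we have $\varphi\geq\frac12$. So $w/\Theta$ has a positive maximum $\lambda$ on $\Sigma_+$, attained at a point $z$ where $\varphi>0$. The function $w-\lambda\Theta$ has a local maximum at $z$, with value $0$. Hence at $z$ we have $\Delta_\Sigma w\le\lambda C_1\Theta=C_1w$, and therefore
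\[
k^2|\nabla^\Sigma\varphi|^2-kC_1\le C_1 .
\]
By the choice of $k$, this forces $|\nabla^\Sigma\varphi|<1/(4b)$, and so $\Theta(z)\geq1/(4bC_1)$. We conclude that
\[
(e^{k/2}-1)/\Theta(y_0)\le\lambda\le4bC_1e^k .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm complete}}

Fix the constants
\[
c_n=1+\frac2n-\beta=\frac{n-2}{n(n-1)},\qquad\delta=\frac{c_n}8,\qquad\tau=\sqrt{c_n/18}.
\]
Enlarge $K$ so that $\Sc_g\geq L^2+4$ on $X\setminus K$. Let $K_1\subset X$ be a compact neighbourhood of $K$.

We apply Proposition \ref{prop potential} with this $\delta$, a compact set $K_2\supset K_1$, and a number $\varepsilon\le1$. The last two are chosen in Step 1. We then take $A$ so large that
\begin{equation}\label{eq A large}
\min_M\cR+\tfrac12c_nA^2\geq L^2+2 .
\end{equation}
Let $Y=M\times\T$, with the metric $g'+G'^2dz_1^2$. Its scalar curvature is the function $\cR$ of \eqref{eq R}. Let $v_\sigma$ be the solution in Lemma \ref{lem exist}. By uniqueness it is invariant under $\T$, so we also view it as a function on $M$.

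\medskip\noindent
\emph{Step 1: we can arrange that $v_\sigma<1$ on $K$, for all $\sigma\in(0,1]$.}
On $K_1\times\T$, the metric of $Y$ is $g+G^2dz_1^2$, and $\psi+|\nabla\psi|\le1$. By Lemma \ref{lem gradient}, the function $\min\{v_\sigma,1\}$ is therefore Lipschitz on a fixed neighbourhood of $K$, with a constant independent of $K_2$, $\varepsilon$, $A$ and $\sigma$. So if $v_\sigma\geq1$ at a point of $K$, then $v_\sigma\geq\frac12$ on a ball of fixed radius around that point. In that case
\[
\tau\int_{K_1}G\tanh v_\sigma\geq c_1,
\]
where $c_1>0$ is independent of these choices.

By \eqref{eq perimeter}, there is $t$ such that $\eta_t=1$ on $K_1$ and $\int G|\nabla\eta_t|<c_1/2$. Let $K_2$ be the support of $\eta_t$, and choose $\varepsilon$ with $\varepsilon\int G<c_1/2$. Testing \eqref{eq graph} with $\eta_t$ gives
\[
\tau\int_XG\,\eta_t\tanh v_\sigma\le\int_XG\,(\eta_t\psi+|\nabla\eta_t|)<c_1 .
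\]
Hence $v_\sigma<1$ on $K$.

\medskip\noindent
\emph{Step 2: a complete graph.}
All data except $\sigma$ are now fixed. For every $b\geq1$, the functions $\min\{v_\sigma,b\}$ are uniformly Lipschitz on $M$, by Lemma \ref{lem gradient}. So there are a sequence $\sigma\to0$ and a continuous function $v\colon M\to[0,\infty]$ such that $\min\{v_\sigma,b\}\to\min\{v,b\}$ uniformly, for every $b$.

The set $\Omega=\{v<\infty\}$ is open, the function $v$ is proper on $\Omega$, and $v\le1$ on $K$. On compact subsets of $\Omega$, the functions $v_\sigma$ are eventually bounded in $C^1$. By interior elliptic estimates, $v$ is a smooth solution of \eqref{eq graph} on $\Omega\times\T$, with $\sigma=0$. Let $\Sigma$ be its graph. It has dimension $n+1$.

\medskip\noindent
\emph{Step 3: the scalar curvature.}
On $\Sigma\times\T\cong\Omega\times\T^2$, consider the metric
\[
\bar g=g'+dv^2+G'^2dz_1^2+\Theta^2dz_2^2 .
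\]
By \eqref{eq jacobi} and the Gauss equation $\Sc_\Sigma=\cR-2\Ric(\nu,\nu)+H^2-|\II|^2$, we have
\[
\Sc_{\bar g}=\Sc_\Sigma-2\frac{\Delta_\Sigma\Theta}\Theta\geq\cR+H^2+|\II|^2+2\nu(\psi).
\]
The circle direction $\partial_{z_1}$ is a principal direction of $\Sigma$, with principal curvature $x=\nu(\log G')$. The other $n$ principal curvatures add up to $H-x$. So
\[
|\II|^2\geq x^2+\tfrac1n(H-x)^2 .
\]
By \eqref{eq riccati}, we have $\nu(\psi)\geq\beta\psi x-\delta\psi^2$. Since $|H-\psi|\le\tau$, it follows that
\begin{align*}
H^2+|\II|^2+2\nu(\psi)
&\geq\bigl(1+\tfrac1n\bigr)(\psi^2+x^2)+2\bigl(\beta-\tfrac1n\bigr)\psi x-2\delta\psi^2-3\tau(\psi+|x|)\\
&\geq c_n(\psi^2+x^2)-\tfrac14c_n\psi^2-\tfrac14c_n(\psi^2+x^2)-18\tau^2/c_n\\
&\geq\tfrac12c_n\psi^2-1 .
\end{align*}
Over $U$, this gives $\Sc_{\bar g}\geq\Sc_g-3$. Over $\Omega\setminus U$, it gives $\Sc_{\bar g}\geq L^2+1$, by \eqref{eq A large}. In summary,
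\begin{equation}\label{eq gbar}
\Sc_{\bar g}\geq2\ \text{ everywhere},\qquad\Sc_{\bar g}\geq L^2+1\ \text{ over }\Omega\setminus K .
\end{equation}

\medskip\noindent
\emph{Step 4: stretching the end.}
Let $m=n+2$. For a smooth function $a$ on $\Omega$, consider the metric
\[
\hat g=e^{2a}\bar g+e^{-2(m-1)a}dz_3^2
\]
on $\Omega\times\T^3$. In the formulas for a conformal change and for a warped product, the terms with $\Delta a$ cancel. What remains is
\begin{equation}\label{eq ghat}
\Sc_{\hat g}=e^{-2a}\bigl(\Sc_{\bar g}-m(m-1)|da|_{\bar g}^2\bigr).
\end{equation}
We take $a$ to be a nondecreasing function of $v$, equal to $0$ for $v\le1$ and to $\log L$ for large $v$. Since $|dv|_{\bar g}\le1$, we can arrange that $m(m-1)|da|^2_{\bar g}\le1$. Then $a=0$ on $K$, so \eqref{eq gbar} and \eqref{eq ghat} give $\Sc_{\hat g}\geq1$.

The function $v$ is proper on $\Omega\times\T^3$ and satisfies $|dv|_{\hat g}\le1$, so $\hat g$ is complete. Finally, $g'\geq g_0$ implies $|d\pr|\le e^{-a}$. \qed

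\section{Proof of the rigidity theorem}\label{sec proof}

We first exclude positive scalar curvature, then show that $g$ is Ricci-flat, and finally that it is flat.

\subsection{Excluding positive scalar curvature}

In case 1 of Theorem \ref{thm main}, we use the following result about smooth metrics.

\begin{theorem}[\cite{OAI2}]\label{thm width}
For every $m\geq4$ there is a constant $w_m$ with the following property. Every complete connected smooth Riemannian $m$-manifold without boundary and with $\Sc\geq1$ has a continuous map to a simplicial complex of dimension at most $m-2$, all of whose fibres have diameter at most $w_m$.
\end{theorem}

We also need a substitute for convex combinations. Let $N$ be a closed aspherical Riemannian manifold, with universal cover $E$. There is a continuous $\pi_1(N)$-equivariant map $\gamma\colon E\times E\times[0,1]\to E$ with
\[
\gamma(x,y,0)=x,\qquad\gamma(x,y,1)=y,\qquad\gamma(x,x,s)=x .
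\]
Indeed, such a map is a section, prescribed on a subcomplex, of a bundle over $(E\times E\times[0,1])/\pi_1(N)$ with contractible fibre $E$. For points $x_0,\dots,x_j\in E$ and weights $t_i\geq0$ with sum $1$, define inductively
\begin{equation}\label{eq convex}
\sum_{i\le j}t_ix_i=\gamma\Bigl(x_j,\ \sum_{i<j}\frac{t_i}{1-t_j}x_i,\ 1-t_j\Bigr),
\end{equation}
with value $x_j$ if $t_j=1$. This expression is continuous and equivariant, and terms with weight zero can be omitted from it.

Let $\omega(r)$ be the supremum of
\[
\dist\Bigl(x,\gamma\bigl(x,\textstyle\sum_{i\le j}t_ix_i,s\bigr)\Bigr)
\]
over all $x\in E$, $j\le n+1$, $x_i\in\overline B_r(x)$, weights $t_i$, and $s\in[0,1]$. Since $N$ is compact, $\omega(r)$ is finite, and $\omega(r)\to0$ as $r\to0$.

\begin{proposition}\label{prop no psc}
Let $M$ be oriented and satisfy condition 1 or 2 of Theorem \ref{thm main}. Then $(M,S)$ has no singular metric whose scalar curvature is positive and tends to $\infty$ at $S$.
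\end{proposition}

\begin{proof}
Suppose that $g$ is such a metric. After scaling $g$ and $g_0$, we have $\Sc_g\geq5$.

\emph{Condition 2.} Let $B\subset X$ be a small open ball. By Theorem \ref{thm index}(b), the class $[M]_K-[D_g]$ comes from $M\setminus B$. So its Chern character has no component in degree $n$. The Chern character of $\iota_*[D_g]$ therefore has the component $\pm\iota_*[M]\neq0$ in degree $n$. By the Novikov hypothesis, $\ind_\Gamma[D_g]\ne0$. This contradicts Theorem \ref{thm index}(c).

\emph{Condition 1.} Let $f\colon M\to N$ be a smooth map of nonzero degree, with $N$ aspherical. Scale the metric of $N$ so that $f$ is $1$-Lipschitz for $g_0$. The compact set $f(S)$ has measure zero. So there are a regular value $q$ and $r>0$ such that $K=f^{-1}(\overline B_r(q))$ lies in $X$.

Put $w=w_{n+3}+1$, and choose $L\geq1$ with $\omega(w/L)<r$. Let $Z=\Omega\times\T^3$ be given by Theorem \ref{thm complete}, for these $K$ and $L$. By completeness, there is an open set $\Omega_0$, with $K\subset\Omega_0\Subset\Omega$, such that $|d\pr|\le1/L$ within distance $w$ of $\partial\Omega_0\times\T^3$.

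Let $\widetilde Z\to Z$ be the pull-back of the covering $E\times\R^3\to N\times\T^3$ along $f\times\mathrm{id}$, with the lifted metric. It comes with a map
\[
F=(F_1,F_2)\colon\widetilde Z\to E\times\R^3 .
\]
The function $|dF_2|$ descends to $Z$. So it is bounded, say by $C_2$, within distance $w$ of the part of $\widetilde Z$ over $\overline\Omega_0$. Fix a lift $\tilde q\in E$ of $q$ and a number $R>\max\{\omega(w),C_2w\}$. The set
\[
W=\{z\in\widetilde Z:\ z\text{ lies over }\Omega_0,\ \dist(F_1(z),\tilde q)<R,\ |F_2(z)|<R\}
\]
is open and relatively compact. It contains $F^{-1}(\tilde q,0)$, which is in bijection with $f^{-1}(q)$. So the degree of $F|_W$ at $(\tilde q,0)$ is $\deg f\ne0$.

Apply Theorem \ref{thm width} to the components of $\widetilde Z$, and restrict the resulting map to the compact set $\overline W$. Its image is compact, of covering dimension at most $n+1$. Every point of the image has a neighbourhood whose preimage in $\overline W$ has diameter less than $w$. So $\overline W$ has a finite open cover $\{O_i\}$, of multiplicity at most $n+2$, by nonempty sets of diameter less than $w$. Choose points $z_i\in O_i$ and a subordinate partition of unity $\{t_i\}$, and set
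\[
F'(z)=\Bigl(\sum_it_i(z)F_1(z_i),\ \sum_it_i(z)F_2(z_i)\Bigr).
\]
The first sum is as in \eqref{eq convex}. Join $F$ to $F'$ by using $\gamma$ in the first factor, and straight lines in the second.

We claim that this homotopy avoids $(\tilde q,0)$ on $\partial W$. Note that $\dist(z,z_i)<w$ whenever $t_i(z)\neq0$. For $z\in\partial W$, there are three cases.
\begin{itemize}
\item The point $z$ lies over $\partial\Omega_0$. Then $\dist(F_1(z),\tilde q)>r$, and the first component moves by at most $\omega(w/L)<r$.
\item We have $\dist(F_1(z),\tilde q)=R$. The first component moves by at most $\omega(w)<R$.
\item We have $|F_2(z)|=R$. The second component moves by at most $C_2w<R$.
\end{itemize}
This proves the claim, so $F'$ has nonzero degree at $(\tilde q,0)$.

But $F'$ factors through the nerve of the cover, which is a finite complex of dimension at most $n+1$. A small perturbation of the map from the nerve to the $(n+3)$-manifold $E\times\R^3$ misses $(\tilde q,0)$. So the degree is zero, a contradiction.
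\end{proof}

\subsection{Ricci-flatness}

The next lemma adapts the classical deformation argument; compare \cite{LM}.

\begin{lemma}\label{lem deform}
Let $g$ be a singular metric on $(M,S)$ with $\Sc_g\geq0$ and $\Ric_g\not\equiv0$. Then $(M,S)$ has a singular metric whose scalar curvature is positive and tends to $\infty$ at $S$.
\end{lemma}

\begin{proof}
Let $a_n=4(n-1)/(n-2)$. We first find a singular metric $g_1$, and a function $Q\in C_c^\infty(X)$ with $Q\le\Sc_{g_1}$, such that the lowest eigenvalue of $-a_n\Delta_{g_1}+Q$ on $M$ is positive.

If $\Sc_g\not\equiv0$, take $g_1=g$ and any nonzero $Q$ with $0\le Q\le\Sc_g$. If $\Sc_g\equiv0$, let $g(t)=g-t\chi\Ric_g$, where $0\le\chi\in C_c^\infty(X)$ and $\chi\Ric_g\not\equiv0$. The lowest eigenvalue $\lambda(t)$ of $-a_n\Delta_{g(t)}+\Sc_{g(t)}$ is simple and equal to $0$ at $t=0$, with constant eigenfunction. So it is differentiable there, and
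\[
\vol(X)\,\lambda'(0)=\int_X\frac d{dt}\Big|_{t=0}\Sc_{g(t)}=\int_X\chi|\Ric_g|^2>0 .
\]
Take $g_1=g(t)$ and $Q=\Sc_{g(t)}$, for small $t>0$.

Let $f$ be a smooth positive function on $X$ comparable to $d_S^{-1/n}$. By \eqref{eq volume}, it lies in $L^n(M)$. Solve $-a_n\Delta_{g_1}u+Qu=f$ in $H^1(M)$. Testing with the negative part of $u$ shows that $u\geq0$. By De Giorgi--Nash--Moser theory, $u$ is continuous and strictly positive on $M$. It is smooth on $X$. So $u^{4/(n-2)}g_1$ is a singular metric, and its scalar curvature is at least $u^{-(n+2)/(n-2)}f$.
\end{proof}

\subsection{Flatness}

We pass from Ricci-flatness to flatness by means of synthetic Ricci curvature. This route was taken for isolated singularities in \cite{DWWW}; see also \cite{WWX} for the torus. The reduction to a gradient bound for eigenfunctions is due to Honda \cite{Honda}.

\begin{lemma}\label{lem eigen}
Let $g$ be a singular metric with $\Ric_g=0$ on $X$. If $f\in H^1(M)$ satisfies $-\Delta f=\lambda f$, then $|\nabla f|$ is bounded.
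\end{lemma}

\begin{proof}
Let $s=(1+|\nabla f|^2)^{1/2}$. On $X$, Bochner's formula gives
\begin{equation}\label{eq bochner}
s\Delta s+|\nabla s|^2=|\nabla^2f|^2-\lambda|\nabla f|^2 .
\end{equation}
In particular, $\Delta s\geq-\lambda s$. The function $f$ is H\"older continuous on $M$, with some exponent $\alpha\in(0,1)$. So Caccioppoli's inequality gives $\int_{B_r}s^2\le Cr^{n-2+2\alpha}$ for all balls. The mean value inequality on the ball of radius $d_S(x)/2$ around $x$ now yields $s\le Cd_S^{\alpha-1}$. So the function $u=s^\theta$ satisfies $u/G\to0$ at $S$.

A trace-free symmetric $n\times n$ matrix has operator norm at most $\sqrt\theta$ times its Hilbert--Schmidt norm. Hence
\[
|\nabla s|\le\sqrt\theta\,|\nabla^2f|+|\lambda f|/n .
\]
Since $(2-\theta)\theta<1$, we get $(2-\theta)|\nabla s|^2\le|\nabla^2f|^2+C$. By \eqref{eq bochner}, we therefore have on $X$
\[
\Delta u=\theta s^{\theta-2}\bigl(|\nabla^2f|^2-(2-\theta)|\nabla s|^2-\lambda|\nabla f|^2\bigr)\geq-Cu .
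\]

For $\varepsilon>0$, the function $u_\varepsilon=(u-\varepsilon G)_+$ has compact support in $X$. Using $\Delta G=G$, we find
\[
\int_X|\nabla u_\varepsilon|^2=\int_X(-\Delta u+\varepsilon G)u_\varepsilon\le(C+1)\int_Xu^2<\infty .
\]
Letting $\varepsilon\to0$ shows that $u\in H^1(M)$. By the density statement after \eqref{eq capacity}, the inequality $\Delta u\geq-Cu$ holds weakly on all of $M$. So $u$ is bounded, by Moser's estimate.
\end{proof}

We use two results on metric measure spaces. For the first, consider a compact length space with a finite measure of full support and quadratic Cheeger energy. Suppose that Sobolev functions with $|\nabla f|\le1$ have $1$-Lipschitz representatives. Suppose also that
\begin{equation}\label{eq BE}
\frac12\int|\nabla f|^2\Delta\varphi\geq\int\Bigl(\langle\nabla f,\nabla\Delta f\rangle+\frac1n(\Delta f)^2\Bigr)\varphi
\end{equation}
for all $f,\varphi$ in the domain of $\Delta$ with $\Delta f\in H^1$, $\varphi\geq0$ and $\varphi,\Delta\varphi\in L^\infty$. Then the space is $\mathrm{RCD}^*(0,n)$ \cite{EKS}.

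Second, the universal cover of a compact $\mathrm{RCD}^*(0,n)$ space is isometric to $Y_0\times\R^k$, with $Y_0$ compact. Modulo a finite normal subgroup, the deck group contains $\Z^k$ with finite index \cite{MW}.

\begin{proposition}\label{prop flat}
Let $M$ be oriented and rationally essential, and let $g$ be a singular metric with $\Ric_g=0$ on $X$. Then the universal cover of $(M,d_g)$ is isometric to $\R^n$.
\end{proposition}

\begin{proof}
The metric $d_g$ is locally Riemannian on the open set $X$, which has full measure. So the Cheeger energy of $(M,d_g,\vol_g)$ is the Dirichlet energy of $g$ on $H^1(M)$. A function with $|\nabla f|\le1$ has a $1$-Lipschitz representative, by the definition of $d_g$.

We check \eqref{eq BE}. Let $f$ be a finite linear combination of eigenfunctions. By Lemma \ref{lem eigen}, the functions
\[
u=|\nabla f|^2,\qquad b=\langle\nabla f,\nabla\Delta f\rangle+\tfrac1n(\Delta f)^2
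\]
are bounded. Bochner's formula gives $\frac12\Delta u\geq b$ on $X$. Testing with $\chi_r^2u$ and using \eqref{eq capacity}, we see that $\chi_ru$ is bounded in $H^1(M)$. So $u\in H^1(M)$. By density,
\[
-\frac12\int\langle\nabla u,\nabla\varphi\rangle\geq\int b\varphi\qquad\text{for all }0\le\varphi\in H^1(M).
\]
This gives \eqref{eq BE} for such $f$. The general case follows by expanding $f$ in eigenfunctions, since both sides are continuous for the norm $\|f\|_{H^1}+\|\Delta f\|_{H^1}$.

So $(M,d_g,\vol_g)$ is $\mathrm{RCD}^*(0,n)$, and $\widetilde M$ is isometric to $Y_0\times\R^k$. Since $H_n(B\Gamma;\Q)\ne0$, the structure of $\Gamma$ implies that $k\geq n$. A slice $\{y\}\times\R^k$ is a closed subset of the connected $n$-manifold $\widetilde M$. By invariance of domain, $k=n$ and the slice is open. Hence it is all of $\widetilde M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main}]
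It is enough to show that $(M,d_g)$ is locally isometric to $\R^n$. Indeed, it is then isometric to a closed flat manifold, and on $X$ the isometry is a smooth Riemannian isometry by the Myers--Steenrod theorem. So if $M$ is aspherical and not orientable, we may pass to its orientation cover.

By Proposition \ref{prop no psc} and Lemma \ref{lem deform}, we have $\Ric_g=0$ on $X$. A map from $M$ to an aspherical manifold factors through $B\Gamma$ up to homotopy, so $M$ is rationally essential under either condition. Now apply Proposition \ref{prop flat}.
\end{proof}

\subsection{Necessity of the codimension bound and of the error term}\label{sec necessity}

Theorem \ref{thm main} fails for singular sets of codimension two. A surface $N$ of genus two has a flat metric with one cone point, of angle $6\pi$. In polar coordinates around that point it equals $dr^2+9r^2d\vartheta^2$, so it is an $L^\infty$-metric. The aspherical manifold $N\times\T^{n-2}$ thus has an $L^\infty$-metric that is flat outside a submanifold of codimension two. But it is not homeomorphic to a flat manifold.

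Next, let $B$ be a closed simply connected $\Spin$ manifold of dimension at least $8$ with $\hat A(B)\ne0$, and let $M=B\times\T^k$. By \cite[Section 2]{CFZ}, the manifold $B$ has an $L^\infty$-metric of uniformly positive scalar curvature with a single singular point. The product metric on $M$ is singular along a copy of $\T^k$. For this metric $\ind_\Gamma[D_g]=0$, whereas $\ind_\Gamma[M]_K\neq0$. So the error term in \eqref{eq intro} is nonzero.

Theorem \ref{thm index} shows that no singular submanifold of smaller dimension is possible here. The assembly map for $\Z^k$ is an isomorphism, and the Chern character of $\iota_*[M]_K$ has the component $\pm\hat A(B)[\T^k]$ in degree $k$. A class that comes from a submanifold of dimension less than $k$ has no such component. Hence $k$ is exactly the least dimension of the singular submanifold of an $L^\infty$-metric of uniformly positive scalar curvature on $B\times\T^k$.

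\end{document}
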